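\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\hfill\ensuremath{\Box}}
\numberwithin{equation}{section}

\title[Default contagion and Brownian scaling]{Local well-posedness in a mean-field model of default contagion: a proof by Brownian scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local existence, uniqueness and regularity theorem of Nadtochiy and Shkolnikov for a large system of banks interacting through their default times. The main step compares the cumulative loss process with a time-dilated copy of itself. By Brownian scaling, the elementary supremum-norm estimate that yields uniqueness then also bounds the time derivative of the loss. The proof is self-contained and uses no theory of parabolic equations.
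\end{abstract}

\maketitle

\section{Introduction}

Consider a large banking system in which each default lowers the asset values of the surviving banks. Nadtochiy and Shkolnikov \cite{NS} describe the logarithmic asset value of a typical bank by a Brownian motion with drift, shifted by the \emph{cumulative loss process} $\Lambda_t=C\log\PP(\tau>t)$, where $\tau$ is the bank's own default time. This feedback can force $\Lambda$ to jump. Their well-posedness theorem \cite[Theorem 2.6]{NS}, which is our subject, states that a solution exists and is unique until the $L^2$ norm of $\Lambda'$ explodes, and that up to this time $\Lambda'$ is given by the flux of the density through the default barrier.

\medskip

The main difficulty is to show that $\Lambda$ has a square integrable derivative. The earlier arguments are of two kinds. The first is analytic. In \cite{NS}, which builds on \cite{DIRT1}, the derivative is found as a fixed point of a truncated map on $L^2$. This requires the $W^{1,2}_2$ theory of parabolic equations with unbounded drift, parabolic trace and embedding theorems, and an It\^o formula for Sobolev functions. The second kind is probabilistic, and was developed mainly for the linear feedback $-C\,\PP(\tau\le t)$. Hambly, Ledger and S{\o}jmark \cite{HLS}, whose result is the closest to ours, estimate the derivative of the first-passage distribution in order to find a set of differentiable functions on which the fixed-point map is a contraction. They then exclude irregular solutions by trapping them with perturbed ones. Uniqueness by itself now has short proofs, through the comparison of running suprema in \cite{LS1} or the Laplace transform in \cite{BH}, but those proofs do not give the differentiability of $\Lambda$. For the regularity theory of the linear model beyond the first explosion we refer to \cite{DNS}, \cite{Mu}.

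\medskip

Our observation is that differentiability needs no separate argument. By Brownian scaling, $t\mapsto\Lambda_{\rho t}$ solves the same problem as $\Lambda$, with the same initial law, and with drift and volatility changed by $O(\rho-1)$. The comparison of running suprema therefore bounds $|\Lambda_{\rho t}-\Lambda_t|$ by a multiple of $(\rho-1)\,t^{3/4}$. This says that $\Lambda'_t=O(t^{-1/4})$, which is square integrable. The estimate assumes no smoothness, so we may apply it to a solution obtained from monotonicity alone. The parabolic theory, the invariant set of differentiable functions and the trapping argument all become unnecessary.

\medskip

We have not seen the dilation used for this problem before. The principle that scaling and stability together bound a time derivative is due to B\'enilan and Crandall \cite{BC}, in the setting of homogeneous evolution equations. Our other ingredients are known, and we prove the versions that we need. The comparison of suprema is from \cite[Lemma 2.1]{LS1}, and the use of a change of measure to restart the solution is from \cite{HLS}. Least solutions of the linear model are shown to be physical in \cite{CRS} and \cite{LS2}, and the latter constructs them by Tarski's theorem, as we do. The flux formula comes from the first-passage decomposition (see \cite{Pe}) and the classical jump relation for heat potentials (see \cite{Fr}).

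\section{Main result}

Fix $T,\sigma>0$, $\alpha\in\RR$ and $C\ge0$. The following notion is that of \cite[Definition 2.1]{NS}, and it goes back to \cite{DIRT2}. We set $\inf\emptyset=\infty$, $\Lambda_{0-}=0$ and $Y_{0-}=Y_0$.

\begin{definition}\label{def}
Let $Y$ be a real-valued c\`adl\`ag process on $[0,T]$ with $Y_0>0$, and put
\[
\tau=\inf\{t\in[0,T]:Y_t\le0\},\qquad
\tau^0=\inf\Big\{t\in[0,T]:\PP\big(\inf_{s\le t}Y_s\le0\big)=1\Big\}.
\]
We call $Y$ a \emph{physical solution} if, for a standard Brownian motion $B$ independent of $Y_0$, two conditions hold at every $t\in[0,\tau^0)\cap[0,T]$. First,
\begin{equation}\label{eq:Y}
Y_t=Y_0+\alpha t+\sigma B_t+\big(1\wedge(Y_t+1)^+\big)\Lambda_t,\qquad \Lambda_t=C\log\PP(\tau>t).
\end{equation}
Second, if $\Lambda_t\ne\Lambda_{t-}$, then $D_t<\infty$ and $\Lambda_{t-}-\Lambda_t\le F_t(D_t)$, where
\begin{equation}\label{eq:FD}
F_t(y)=-C\log\Big(1-\PP\big(Y_{t-}\in(0,y)\,\big|\,\tau\ge t\big)\Big),\quad
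D_t=\inf\{y>0:F_t(y)<y\}.
\end{equation}
\end{definition}

We write $p(t,\cdot)$ for the density on $(0,\infty)$ of the measure $\PP(Y_{t-}\in\cdot\,,\,\tau\ge t)$, and $\lambda$ for the weak derivative of $\Lambda$. With $\sup\emptyset=0$, let
\[
t_{reg}=\sup\big\{t\in(0,\tau^0\wedge T):\Lambda\text{ is absolutely continuous on }[0,t],\ \lambda\in L^2([0,t])\big\}.
\]

\begin{theorem}[{\cite[Theorem 2.6]{NS}}]\label{main}
Suppose that the probability measure $\nu$ on $[0,\infty)$ has a density $f\in W^1_2([0,\infty))$ with $f(0)=0$.
\begin{enumerate}[(a)]
\item There is a physical solution with initial law $\nu$ such that
\begin{equation}\label{eq:expl}
t_{reg}>0,\qquad\text{and}\qquad\lim_{t\uparrow t_{reg}}\|\lambda\|_{L^2([0,t])}=\infty\ \text{ if }\ t_{reg}<T.
\end{equation}
\item All solutions as in (a) have the same $t_{reg}$, and their stopped processes $Y_{t\wedge\tau}$, $t\in[0,t_{reg})$, are given by the same functional of $(Y_0,B)$. Thus these processes are equal in law, and are indistinguishable when driven by the same $(Y_0,B)$.
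\item For these solutions, $p$ is continuous on $[0,t_{reg})\times[0,\infty)$ and vanishes at $y=0$. Furthermore, $(\partial_yp)(\cdot,0)\in L^2_{loc}([0,t_{reg}))$ and
\begin{equation}\label{eq:flux}
\lambda_t=-C\,\frac{\sigma^2}{2}\,\frac{(\partial_yp)(t,0)}{\int_0^\infty p(t,y)\,\dd y}\quad\text{for a.e. }t\in[0,t_{reg}).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{rmk}
The proviso ``if $t_{reg}<T$'' is implicit in \cite[Theorem 2.6]{NS} and explicit in \cite[Proposition 4.1]{NS}, from which that theorem is deduced. It cannot be omitted, since the horizon may be reached before any explosion. For example, $\lambda\equiv0$ when $C=0$.
\end{rmk}

Extend $f$ by zero to $\RR$. The Cauchy-Schwarz inequality gives $f(y)^2\le2\|f\|_{L^2}\|f'\|_{L^2}$ and $f(y)\le\|f'\|_{L^2}\sqrt y$ for $y\ge0$. Hence, for some $K_0<\infty$,
\begin{equation}\label{eq:H}
f\text{ is bounded and continuous on }\RR,\qquad f(y)\le K_0\sqrt y,\quad y\ge0.
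\end{equation}
We use nothing else about $f$. The proof also gives two stronger conclusions. The derivative $\partial_yp$ is continuous on $(0,t_{reg})\times[0,\infty)$, so the boundary value in (c) is a classical one. Moreover, as in \cite{HLS}, \emph{every} physical solution with initial law $\nu$ has the same loss process as the solution in (a), before the earlier of its own $\tau^0$ and the time $t_{reg}$ of (a).

\medskip

Section \ref{sec:dens} treats the density of the absorbed process when the drift is given. In Section \ref{sec:fp} we construct the least solution of the fixed-point problem for the loss and bound its jumps. Section \ref{sec:reg} contains the scaling estimate and the proof of Theorem \ref{main}.

\section{Density of the absorbed process}\label{sec:dens}

Fix $t_1\in(0,\infty)$ and a deterministic function $A_t=\int_0^tA'_s\,\dd s$ with $A'\in L^2([0,t_1])$. In this section $Y_0$ has density $f$ and is independent of $B$, and
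\[
Z_t=A_t+\sigma B_t,\qquad X_t=Y_0+Z_t,\qquad\tau=\inf\{t\in[0,t_1]:X_t\le0\}.
\]
Since $X_t$ has no atoms, $\PP(\tau=t)=0$ for each $t$. The first lemma below will let us restart a solution. The second is needed only for Theorem \ref{main}(c).

\begin{lemma}\label{le:dens}
The measures $\PP(X_t\in\cdot\,,\,\tau\ge t)$ have densities $p(t,\cdot)$ such that $p$ is continuous on $[0,t_1]\times\RR$, vanishes for $y\le0$, and satisfies
\begin{equation}\label{eq:sqrt}
p(t,y)\le\|f\|_\infty\exp\bigg(\frac{\|A'\|^2_{L^2([0,t])}}{2\sigma^2}\bigg)\bigg(\frac{y}{\sigma\sqrt t}\bigg)^{1/2},\quad t\in(0,t_1],\ y\ge0.
\end{equation}
\end{lemma}

\begin{lemma}\label{le:flux}
Suppose that $\PP(\tau\le t)=\int_0^tg(s)\,\dd s$ for $t\in[0,t_1]$, and that $A'$ and $g$ are essentially bounded on $[\varepsilon,t_1]$ for every $\varepsilon>0$. Then $\partial_yp$, taken from the right at $y=0$, exists and is continuous on $(0,t_1]\times[0,\infty)$, and
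\[
g(t)=\frac{\sigma^2}{2}\,(\partial_yp)(t,0)\quad\text{for a.e. }t\in[0,t_1].
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{le:dens}.} Put $R_t=Z_t-\min_{s\le t}Z_s\ge0$, so that $\{\tau>t\}=\{X_t>R_t\}$. Given $Z$, the variable $X_t$ has density $f(\cdot-Z_t)$. We may therefore take
\begin{equation}\label{eq:rep}
p(t,y)=\EE\big[f(y-Z_t)\,\mathbf 1_{\{R_t<y\}}\big],
\end{equation}
which vanishes for $y\le0$.

Let $t>0$. By the Cameron-Martin theorem, the law of $Z$ on $[0,t]$ has a density with respect to that of $\sigma B$, with second moment $\exp(\|A'\|^2_{L^2([0,t])}/\sigma^2)$. By time reversal and the reflection principle, $B_t-\min_{s\le t}B_s$ has the law of $|B_t|$. The Cauchy-Schwarz inequality now gives, for every Borel set $E$,
\[
\PP(R_t\in E)\le\exp\big(\|A'\|^2_{L^2([0,t])}/(2\sigma^2)\big)\,\PP(\sigma|B_t|\in E)^{1/2}.
\]
The choice $E=[0,y)$ proves \eqref{eq:sqrt}, and the choice $E=\{y\}$ shows that $R_t$ has no atoms.

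Since $R_0=0$, we have $R_t\ne y$ almost surely for each fixed $(t,y)\ne(0,0)$. The integrand in \eqref{eq:rep} is thus almost surely continuous at that point. It is also continuous at $(0,0)$, because $f(0)=0$. The continuity of $p$ follows by bounded convergence. \ep

\medskip

\noindent\textbf{Proof of Lemma \ref{le:flux}. Step 1.} Let $\varphi_r$ be the density of $\sigma B_r$. The strong Markov property at $\tau$, where $X_\tau=0$, decomposes the density of $X_t$, $t>0$, as
\[
(f*\varphi_t)(y-A_t)=p(t,y)+\int_0^t\varphi_{t-s}(y-A_t+A_s)\,g(s)\,\dd s.
\]
This holds for every $y\in\RR$: both sides are continuous in $y$, since $(t-s)^{-1/2}g(s)$ is integrable on $(0,t)$. We rewrite it as $p=v-q$, where
\begin{align*}
q(t,y)&=\int_0^t\varphi_{t-s}(y)\,g(s)\,\dd s,\\
v(t,y)&=(f*\varphi_t)(y-A_t)-\int_0^t\big(\varphi_{t-s}(y-A_t+A_s)-\varphi_{t-s}(y)\big)\,g(s)\,\dd s.
\end{align*}
Fix $\varepsilon>0$. Uniformly in $t\in[\varepsilon,t_1]$, $s\in[0,t)$ and $y\in\RR$, we have $|A_t-A_s|=O(t-s)$, and hence
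\[
\big|\varphi'_{t-s}(y-A_t+A_s)-\varphi'_{t-s}(y)\big|\le|A_t-A_s|\,\|\varphi''_{t-s}\|_\infty=O\big((t-s)^{-1/2}\big).
\]
So $w:=\partial_yv$ exists and is obtained by differentiating under the integral. For $\eta<\varepsilon/2$, the times $s\in(t-\eta,t)$ contribute $O(\sqrt\eta)$ to $w$, uniformly in $(t,y)$, and the remaining terms are jointly continuous by dominated convergence. Thus $w$ is continuous on $(0,t_1]\times\RR$.

\medskip

\noindent\textbf{Step 2.} Let $y\ge0$. As $q(t,\cdot)$ is even and $p(t,-y)=0$, we have $q(t,y)=v(t,-y)$, so that
\[
p(t,y)=v(t,y)-v(t,-y),\qquad(\partial_yp)(t,y)=w(t,y)+w(t,-y).
\]
This proves the continuity of $\partial_yp$ and gives $(\partial_yp)(t,0)=2w(t,0)$. For $y>0$,
\[
\sigma^2w(t,-y)=-\sigma^2(\partial_yq)(t,y)=\int_0^tk_y(t-s)\,g(s)\,\dd s,\qquad k_y(r):=\frac yr\,\varphi_r(y).
\]
Here $k_y(r)=y^{-2}k_1(r/y^2)$ is the probability density of the time at which $\sigma B$ first reaches $y$. It is an approximate identity as $y\downarrow0$, so the last integral converges to $g$ in $L^1([0,t_1])$. Hence $\sigma^2w(\cdot,0)=g$ almost everywhere. \ep

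\section{The least solution and its jumps}\label{sec:fp}

We assume $C>0$ from now on, and return to $C=0$ at the end of Section \ref{sec:reg}. Let $\mathcal M$ be the set of non-decreasing right-continuous functions $m:[0,\infty)\to[0,\infty]$, with $m_{0-}=0$ and $\Delta m_t=m_t-m_{t-}$. These are the candidates for $-\Lambda$. For $m\in\mathcal M$, and for $Y_0$ independent of $B$ with an atomless law $\mu$ on $(0,\infty)$, set
\[
X^m_t=Y_0+\alpha t+\sigma B_t-m_t,\quad\tau^m=\inf\{t\ge0:X^m_t\le0\},\quad\Gamma_\mu(m)_t=-C\log\PP(\tau^m>t).
\]
The paths of $X^m$ are right-continuous and jump only downwards, so they attain their infimum on $[0,t]$. Consequently,
\begin{equation}\label{eq:sup}
\{\tau^m>t\}=\{Y_0>M^m_t\},\qquad M^m_t:=\sup_{s\le t}\,(m_s-\alpha s-\sigma B_s)\ge0.
\end{equation}
In particular, the map $\Gamma_\mu:\mathcal M\to\mathcal M$ preserves the pointwise order, and $\Gamma_\mu(m)_t$ depends only on the restriction of $m$ to $[0,t]$.

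When $m_{t-}<\infty$ and $\PP(\tau^m\ge t)>0$, we define $F_t$ and $D_t$ by \eqref{eq:FD} with $(X^m,\tau^m)$ in place of $(Y,\tau)$. They depend only on the restriction of $m$ to $[0,t)$. The variable $X^m_{t-}$ has no atoms and is non-negative on $\{\tau^m\ge t\}$. Since $\{\tau^m>t\}=\{\tau^m\ge t,\,X^m_{t-}>\Delta m_t\}$, it follows that
\begin{equation}\label{eq:jump}
\Gamma_\mu(m)_t=\Gamma_\mu(m)_{t-}+F_t(\Delta m_t).
\end{equation}

\begin{lemma}\label{le:least}
The map $\Gamma_\nu$ has a least fixed point $\ell\in\mathcal M$. If $\ell_{t-}<\infty$ and the associated $D_t$ is finite, then $\Delta\ell_t\le F_t(D_t)$.
\end{lemma}

\noindent\textbf{Proof.} The set $\mathcal S=\{m\in\mathcal M:\Gamma_\nu(m)\le m\}$ contains the constant $\infty$ and all fixed points. Its pointwise infimum $\ell$ is non-decreasing and upper semicontinuous, so $\ell\in\mathcal M$. For $m\in\mathcal S$ we have $\Gamma_\nu(\ell)\le\Gamma_\nu(m)\le m$, whence $\Gamma_\nu(\ell)\le\ell$. Applying $\Gamma_\nu$ once more shows that $\Gamma_\nu(\ell)\in\mathcal S$, and therefore $\Gamma_\nu(\ell)=\ell$.

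Next, take any $y>0$ with $F_t(y)<y$. Let $m=\ell$ on $[0,t)$ and $m=\ell_{t-}+y$ on $[t,\infty)$. Then $\Gamma_\nu(m)=m$ on $[0,t)$, while \eqref{eq:jump} gives $\Gamma_\nu(m)_t=\ell_{t-}+F_t(y)<m_t$. By right-continuity, $\Gamma_\nu(m)\le m$ on $[0,t+h)$ for some $h>0$. Changing $m$ to $\infty$ on $[t+h,\infty)$ produces an element of $\mathcal S$, so $\Delta\ell_t\le y$. Thus $\Delta\ell_t\le D_t$, and \eqref{eq:jump} yields $\Delta\ell_t=F_t(\Delta\ell_t)\le F_t(D_t)$. \ep

\section{The regular interval}\label{sec:reg}

The following proposition is the central step. It obtains uniqueness and regularity from one estimate.

\begin{proposition}\label{pr:scal}
For every $K<\infty$ there are $\delta\in(0,1]$ and $c<\infty$, depending only on $K,\alpha,\sigma,C$, with the following property. Let $\mu$ have a density bounded by $K\sqrt y$, let $h\in(0,\delta]$, and let $m,n$ be fixed points of $\Gamma_\mu$ with $m_h\vee n_h\le\delta$. Then $m=n$ on $[0,h]$. Moreover, $m$ is absolutely continuous on $[0,h]$, with $m'_t\le3c\,t^{-1/4}$ almost everywhere.
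\end{proposition}

\noindent\textbf{Proof. Step 1.} Take $t>0$ and $\rho\in[1,2]$ with $\rho t\le h$, and put
\[
b=m_t\vee n_{\rho t},\qquad d=\sup_{s\le t}|n_{\rho s}-m_s|\le b,\qquad U=|\alpha|t+\sigma\max_{s\le t}|B_s|.
\]
Let $s\le t$. By Brownian scaling, $M^n_{\rho s}$ has the same law as
\[
N_s=\sup_{r\le s}\big(n_{\rho r}-\rho\,\alpha r-\sqrt\rho\,\sigma B_r\big).
\]
Both $N_s$ and $M^m_s$ lie in $[0,b+2U]$, and $|N_s-M^m_s|\le d+(\rho-1)U$. If $H$ is the distribution function of $\mu$, then \eqref{eq:sup} gives $\PP(\tau^m\le s)=\EE[H(M^m_s)]$ and $\PP(\tau^n\le\rho s)=\EE[H(N_s)]$. Since $H(0)=0$ and $H$ is $K\sqrt z$-Lipschitz on $[0,z]$, we obtain
\begin{align}
\PP(\tau^n\le\rho s)\vee\PP(\tau^m\le s)&\le K\,\EE\big[(b+2U)^{3/2}\big],\label{eq:size}\\
\big|\PP(\tau^n\le\rho s)-\PP(\tau^m\le s)\big|&\le K\,\EE\big[(b+2U)^{1/2}\big(d+(\rho-1)U\big)\big].\label{eq:comp}
\end{align}
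So far we have used neither the fixed-point property nor the smallness of $h$.

\medskip

\noindent\textbf{Step 2.} As $m$ and $n$ are fixed points, the function $x\mapsto-C\log(1-x)$ maps the two probabilities above to $n_{\rho s}$ and $m_s$. Since $b\le1$, the probabilities lie in $[0,1-e^{-1/C}]$. The function is Lipschitz on this interval and vanishes at $0$. Also, $\EE[U^2]=O(t)$ for $t\le1$. By H\"older's inequality, \eqref{eq:size} and \eqref{eq:comp} therefore imply
\[
b\le\kappa\,\big(b+\sqrt t\big),\qquad d\le\kappa\,\big(d+(\rho-1)\sqrt t\big),\qquad\text{where }\ \kappa=c\,\big(b+\sqrt t\big)^{1/2}
\]
and $c$ depends only on $K,\alpha,\sigma,C$. Choose $\delta\in(0,1]$ with $c\,(\delta+\sqrt\delta)^{1/2}\le1/2$, so that $\kappa\le1/2$. The first inequality gives $b\le\sqrt t$, and hence $\kappa\le\sqrt2\,c\,t^{1/4}$. The second then gives
\begin{equation}\label{eq:key}
\sup_{s\le t}|n_{\rho s}-m_s|\le2\kappa\,(\rho-1)\sqrt t\le3c\,(\rho-1)\,t^{3/4}.
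\end{equation}

For $\rho=1$ and $t=h$, this says that $m=n$ on $[0,h]$. For general $\rho$, it now yields $m_{\rho t}-m_t\le3c\,t^{-1/4}(\rho t-t)$. So $m$ is locally Lipschitz on $(0,h]$, with the asserted bound on $m'$. Being right-continuous at $0$, it is absolutely continuous on $[0,h]$. \ep

\medskip

We apply the proposition to the function $\ell$ of Lemma \ref{le:least}. Call $t\in[0,\infty)$ \emph{regular} if there is an $\ell'\in L^2([0,t])$ with $\ell_s=\int_0^s\ell'_r\,\dd r$ for all $s\in[0,t)$. The time $0$ is regular, and $\ell_{t-}<\infty$ at every regular $t$.

\begin{proposition}\label{pr:reg}
The following hold for the least fixed point $\ell$.
\begin{enumerate}[(a)]
\item If $t$ is regular, then $D_t=0$ and $\Delta\ell_t=0$. Any fixed point $m$ of $\Gamma_\nu$ with $m=\ell$ on $[0,t]$ then agrees with $\ell$ on $[0,t+h]$ for some $h>0$.
\item The regular times form an interval $[0,t_*)$ with $t_*\in(0,\infty]$. If $t_*<\infty$, then $\|\ell'\|_{L^2([0,t])}\to\infty$ as $t\uparrow t_*$.
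\item The function $\ell$ is locally Lipschitz on $(0,t_*)$.
\end{enumerate}
\end{proposition}

\noindent\textbf{Proof.} Let $t$ be regular, and let $\mu_t$ be the law of $X^\ell_{t-}$ given $\tau^\ell\ge t$. Then $\mu_t$ has a density bounded by $K_t\sqrt y$. For $t=0$ this is \eqref{eq:H}. For $t>0$ it follows from Lemma \ref{le:dens}, applied to $A_s=\alpha s-\ell_{s-}$ on $[0,t]$, with
\begin{equation}\label{eq:Kt}
K_t=e^{\ell_{t-}/C}\,\|f\|_\infty\exp\big(\|\alpha-\ell'\|^2_{L^2([0,t])}/(2\sigma^2)\big)\,\sigma^{-1/2}\,t^{-1/4}.
\end{equation}
Hence $F_t(y)=O(y^{3/2})$ as $y\downarrow0$, and so $D_t=0$. Lemma \ref{le:least} gives $\Delta\ell_t\le F_t(0)=0$. In particular, $\PP(\tau^\ell=t)=0$, and $\mu_t$ is also the law of $X^\ell_t$ given $\tau^\ell>t$.

The increments of $B$ after $t$ are independent of $Y_0$ and $(B_s)_{s\le t}$. Thus, for $m$ as in (a),
\[
m_{t+s}-m_t=-C\log\PP(\tau^m>t+s\,|\,\tau^m>t)=\Gamma_{\mu_t}(m_{t+\cdot}-m_t)_s,\quad s\ge0,
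\]
and the same holds for $\ell$. Both of these fixed points of $\Gamma_{\mu_t}$ tend to $0$ as $s\downarrow0$. Proposition \ref{pr:scal} therefore applies to them for small $h>0$, which proves (a).

The same application shows that $\ell$ is absolutely continuous on $[t,t+h]$, with
\begin{equation}\label{eq:rate}
0\le\ell'_{t+s}\le3c\,s^{-1/4}\quad\text{for a.e. }s\in(0,h).
\end{equation}
As $s^{-1/4}$ is square integrable near $0$, the time $t+h$ is regular. So the regular times form an interval that contains $0$ and has no largest element. If its endpoint $t_*$ is finite, then $t_*$ is not regular, that is, $\ell'\notin L^2([0,t_*])$. This proves (b).

Finally, let $u\in(0,t_*)$. The constants \eqref{eq:Kt} are bounded for $t\in[u/2,u]$, so one $\delta$ in Proposition \ref{pr:scal} serves for all such $t$. Since $\ell$ is continuous at $u$, we can choose $t\in[u/2,u)$ and $h\le\delta$ with $t+h>u$ and $\ell_{t+h}-\ell_t\le\delta$. Then \eqref{eq:rate} bounds $\ell'$ near $u$, which proves (c). \ep

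\medskip

It remains to translate these facts into the language of Definition \ref{def}.

\medskip

\noindent\textbf{Proof of Theorem \ref{main}. Step 1.} Put $V_t=Y_0+\alpha t+\sigma B_t$. For a given $\Lambda_t\le0$, the function $y\mapsto y-(1\wedge(y+1)^+)\Lambda_t$ is piecewise linear and strictly increasing. Inverting it shows that the first equation in \eqref{eq:Y} is equivalent to
\begin{equation}\label{eq:inv}
Y_t=\max\bigg\{V_t+\Lambda_t,\ \min\Big\{V_t,\ \frac{V_t+\Lambda_t}{1-\Lambda_t}\Big\}\bigg\}.
\end{equation}
In particular, $Y_t>0$ if and only if $V_t+\Lambda_t>0$, and the two are then equal. Before $\tau^0$, the survival events and the quantities $F_t$, $D_t$, $p$ of $Y$ are therefore those of $V+\Lambda$.

\medskip

\noindent\textbf{Step 2.} To prove (a), let $\theta=\inf\{t\ge0:\ell_t=\infty\text{ or }D_t=\infty\}$. By Proposition \ref{pr:reg}, $\ell_0=0$ and $\theta\ge t_*$. For $t\in[0,T]$, define $Y_t$ by \eqref{eq:inv} with $\Lambda=-\ell$ if $t<\theta$, and set $Y_t=-1$ if $t\ge\theta$. This process is c\`adl\`ag. Indeed, if $\theta\le T$, then \eqref{eq:inv} has a finite limit as $t\uparrow\theta$, equal to $V_\theta\wedge(-1)$ in the case $\ell_{\theta-}=\infty$.

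For $t\in[0,\theta)\cap[0,T]$, Step 1 and \eqref{eq:sup} give
\[
\PP\big(\inf_{s\le t}Y_s>0\big)=\PP(\tau>t)=\PP(\tau^\ell>t)=e^{-\ell_t/C}>0.
\]
Hence $[0,\tau^0)\cap[0,T]=[0,\theta)\cap[0,T]$, and \eqref{eq:Y} holds on this set. The jump condition holds there by Lemma \ref{le:least}. So $Y$ is a physical solution. By Proposition \ref{pr:reg}(b), it has $t_{reg}=t_*\wedge T$ and satisfies \eqref{eq:expl}.

\medskip

\noindent\textbf{Step 3.} To prove (b), let $Y$ be any physical solution with initial law $\nu$. Set $m=-\Lambda$ on $[0,\tau^0\wedge T)$ and $m=\infty$ afterwards. By Step 1, $m$ is a fixed point of $\Gamma_\nu$. Suppose that $t:=\inf\{s:m_s\ne\ell_s\}$ is smaller than $t_*\wedge\tau^0\wedge T$. Since $m=\ell$ on $[0,t)$, the two functions share the value $D_t=0$. The jump condition then gives $\Delta m_t=0=\Delta\ell_t$. By Proposition \ref{pr:reg}(a), $m=\ell$ on some $[0,t+h]$, contrary to the definition of $t$. Thus
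\begin{equation}\label{eq:uniq}
\Lambda=-\ell\quad\text{on }[0,t_*\wedge\tau^0\wedge T).
\end{equation}

Now assume that $Y$ satisfies \eqref{eq:expl}, and note that $t_{reg}\le\tau^0\wedge T$. Suppose that $t_{reg}\ne t_*\wedge T$, and let $u<T$ be the smaller of these two times. Then $\lambda=-\ell'$ on $[0,u)$. This function is not in $L^2([0,u])$, by \eqref{eq:expl} if $u=t_{reg}$ and by Proposition \ref{pr:reg}(b) if $u=t_*$. Yet it is in $L^2([0,u])$ by the definition of the larger time. Hence $t_{reg}=t_*\wedge T$. Since $\ell$ is continuous on $[0,t_*)$, \eqref{eq:inv} and \eqref{eq:uniq} give $Y_{t\wedge\tau}=X^\ell_{t\wedge\tau^\ell}$ for all $t<t_{reg}$, which proves (b).

\medskip

\noindent\textbf{Step 4.} To prove (c), fix $t_1\in(0,t_{reg})$ and take $A_t=\alpha t-\ell_t$ in Section \ref{sec:dens}. Lemma \ref{le:dens} shows that $p$ is continuous and that $p(\cdot,0)=0$. Since $\int_0^\infty p(t,y)\,\dd y=\PP(\tau>t)=e^{-\ell_t/C}$, the law of $\tau$ on $[0,t_1]$ has the density
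\[
g(t)=\frac{\ell'_t}{C}\,e^{-\ell_t/C}=-\frac{\lambda_t}{C}\int_0^\infty p(t,y)\,\dd y,
\]
which belongs to $L^2([0,t_1])$. Proposition \ref{pr:reg}(c) verifies the hypotheses of Lemma \ref{le:flux}. Therefore $(\partial_yp)(\cdot,0)=2g/\sigma^2\in L^2([0,t_1])$, and \eqref{eq:flux} follows.

\medskip

\noindent\textbf{Step 5.} If $C=0$, then $\Lambda\equiv0$ and \eqref{eq:expl} amounts to $t_{reg}=T$, so (a) and (b) hold with $Y=V$. Inequality \eqref{eq:comp}, with $\mu=\nu$ and $m=n=0$, gives $\PP(t<\tau\le\rho t)=O((\rho-1)\,t^{3/4})$ uniformly for $\rho\in[1,2]$ and $\rho t\le T$. So $\tau$ has a density $g(t)=O(t^{-1/4})$ on $[0,T]$, and (c) follows from Lemmas \ref{le:dens} and \ref{le:flux} with $A_t=\alpha t$. \ep

\begin{thebibliography}{DIRT15b}

\bibitem[BC81]{BC} Ph.~B\'enilan and M.~G.~Crandall, \emph{Regularizing effects of homogeneous evolution equations}, Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

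\bibitem[BH26]{BH} T.~Blore and B.~Hambly, \emph{A transform approach to the supercooled Stefan problem}, arXiv:2609.24297.

\bibitem[CRS23]{CRS} C.~Cuchiero, S.~Rigger and S.~Svaluto-Ferro, \emph{Propagation of minimality in the supercooled Stefan problem}, Ann. Appl. Probab. \textbf{33} (2023); arXiv:2010.03580.

\bibitem[DIRT15a]{DIRT1} F.~Delarue, J.~Inglis, S.~Rubenthaler and E.~Tanr\'e, \emph{Global solvability of a networked integrate-and-fire model of McKean--Vlasov type}, Ann. Appl. Probab. \textbf{25} (2015), 2096--2133.

\bibitem[DIRT15b]{DIRT2} F.~Delarue, J.~Inglis, S.~Rubenthaler and E.~Tanr\'e, \emph{Particle systems with a singular mean-field self-excitation. Application to neuronal networks}, Stochastic Process. Appl. \textbf{125} (2015), 2451--2492.

\bibitem[DNS22]{DNS} F.~Delarue, S.~Nadtochiy and M.~Shkolnikov, \emph{Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness}, Probab. Math. Phys. \textbf{3} (2022); arXiv:1902.05174.

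\bibitem[Fri64]{Fr} A.~Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem[HLS19]{HLS} B.~Hambly, S.~Ledger and A.~S{\o}jmark, \emph{A McKean--Vlasov equation with positive feedback and blow-ups}, Ann. Appl. Probab. \textbf{29} (2019); arXiv:1801.07703.

\bibitem[LS20]{LS1} S.~Ledger and A.~S{\o}jmark, \emph{Uniqueness for contagious McKean--Vlasov systems in the weak feedback regime}, Bull. Lond. Math. Soc. \textbf{52} (2020); arXiv:1811.12356.

\bibitem[LS24]{LS2} S.~Ledger and A.~S{\o}jmark, \emph{The supercooled Stefan problem with transport noise: weak solutions and blow-up}, arXiv:2409.20421.

\bibitem[Mun25]{Mu} S.~Munoz, \emph{Free boundary regularity and well-posedness of physical solutions to the supercooled Stefan problem}, arXiv:2506.18741.

\bibitem[NS19]{NS} S.~Nadtochiy and M.~Shkolnikov, \emph{Particle systems with singular interaction through hitting times: application in systemic risk modeling}, Ann. Appl. Probab. \textbf{29} (2019); arXiv:1705.00691. Statement numbers refer to the arXiv version.

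\bibitem[Pes02]{Pe} G.~Peskir, \emph{On integral equations arising in the first-passage problem for Brownian motion}, J. Integral Equations Appl. \textbf{14} (2002), 397--423.

\end{thebibliography}

\end{document}
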